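\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Weight modules over hyperalgebras]{Weight modules over hyperalgebras\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Fernando--Mathieu problem in positive characteristic: for the hyperalgebra of a simply connected
semisimple group we determine all simple weight modules with finite dimensional weight spaces, together with their
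characters. They are infinite Steinberg tensor products, singled out by a condition on paths in a finite quiver.
Outside type $C$ in characteristic two, we also describe the category of all finite length weight modules with
finite dimensional weight spaces in terms of finite dimensional representations of the group. \\

\noindent 2020 MSC: 17B10, 20G05, 16D60
\end{abstract}
\maketitle

\section{Introduction}\label{s1}

Weight modules with finite dimensional weight spaces form one of the basic classes of representations of a
complex semisimple Lie algebra. Fernando \cite{Fe} showed that the simple ones are obtained by parabolic induction
from cuspidal modules, which exist only in types $A$ and $C$, and Mathieu \cite{Ma} classified the latter.
For a semisimple group $G$ in characteristic $p>0$ the role of the enveloping algebra is played by the
hyperalgebra $U=\Dist(G)$. While all simple modules over the Lie algebra of $G$ are finite dimensional, $U$ has
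many infinite dimensional simple modules, and their weights are $p$-adic. Thus the problem of Fernando and
Mathieu has a natural counterpart for $U$.

In characteristic zero the theory has been extended to quantum groups at roots of unity \cite{Pe}, to bounded
modules over direct limit Lie algebras \cite{GP} and, for $\mathfrak{sl}_3$, to infinite multiplicities
\cite{GHN}. Categories of cuspidal $\mathfrak{sl}_n$-modules are described in \cite{GS,MS}. For $U$, the study of
$p$-adic weights and highest weight modules goes back to Haboush \cite{Ha}, and a category $\mathcal{O}$, with a
version of Steinberg's theorem, is developed in \cite{An2}. As far as we know, the classification problem has
remained open beyond highest weight modules.

This paper solves it for every root system and every prime, see Theorem~\ref{thmA}. The method is the one used by
Futorny, Grantcharov and Mazorchuk \cite{FGM} for the Weyl algebra in infinitely many variables. Given an infinite
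tensor product of algebras, one induces from characters of its diagonal subalgebra. This produces multiplicity
free projective weight modules, which can be realized on infinite monomials. Although $G$ has finite rank, the
method applies to $U$, because the Frobenius twists supply infinitely many tensor factors. The main difference is
that weights of $U$ do not separate the monomials. The coincidences are caused by carries in $p$-adic addition, and
in Subsection~\ref{s3.3} we record them in a quiver, which also yields a character formula. The only input is the
finite table of characters of the restricted simple $G$-modules, which we regard as given.

The answer is quite unlike the complex one. Cuspidal modules exist in every type (Example~\ref{excusp}), bounded
modules are not confined to types $A$ and $C$ (Corollary~\ref{corlist}), and a simple module can have both finite
and infinite nonzero multiplicities (Example~\ref{exmixed}). In Section~\ref{s4} we pass from simple modules to
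modules of finite length. The main result there, Theorem~\ref{thmB}, identifies their category with a direct sum
of direct limits of categories of finite dimensional $G$-modules. In that section, and only there, we exclude
type $C$ in characteristic two.

\section{Generalities}\label{s2}

\subsection{The hyperalgebra}\label{s2.1}

Throughout, $G$ is a simply connected semisimple group over an algebraically closed field $\Bbbk$ of characteristic
$p>0$. Fix a maximal torus $T$ and a system of positive roots. We write $X\supset Q$ for the weight and root
lattices, $W$ for the Weyl group, $\omega_1,\dots,\omega_n$ for the fundamental weights and $\rho$ for their sum.
Put
\begin{displaymath}
X_r:=\Big\{\sum_j m_j\omega_j:0\leq m_j<p^r\Big\}.
\end{displaymath}
All $G$-modules are rational, and $L(\kappa)$ is the simple one with highest weight $\kappa$. Choose a
$W$-invariant Euclidean norm on $X\otimes\mathbb{R}$. As $(\omega_i,\omega_j)\geq 0$, we have
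\begin{equation}\label{eqnorm}
\|\nu\|\leq (p^r-1)\|\rho\|\quad\text{ for all weights $\nu$ of $L(\kappa)$, $\kappa\in X_r$}.
\end{equation}

The {\em hyperalgebra} $U=\Dist(G)$ is obtained from Kostant's $\mathbb{Z}$-form by extending scalars to $\Bbbk$.
It is a cocommutative Hopf algebra, generated by the divided powers $e_{\alpha}^{(m)}$ of the root vectors. It is
the union of the finite dimensional Hopf subalgebras $U_r=\Dist(G_r)$, where $G_r$ is the $r$-th Frobenius kernel.
A module is called {\em trivial} if the action is given by the counit. We use the following facts, all of which can be
found in \cite[I.7--I.9, II.1--II.4]{Ja}.
\begin{enumerate}[(J1)]
\item $G$-modules form a full subcategory of the category of $U$-modules, and $G_r$-modules are the same as
$U_r$-modules. The algebra $U$ is free over $U_r$.
\item The Frobenius map $F:U\to U$, which sends $e_{\alpha}^{(m)}$ to $e_{\alpha}^{(m/p)}$ if $p\mid m$ and to zero
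otherwise, is a surjective homomorphism of Hopf algebras. The kernel of $F^r$ is $UU_r^+=U_r^+U$, where $U_r^+$ is
the augmentation ideal. The pullback of a module $M$ along $F^r$ is denoted $M^{[r]}$.
\item (Curtis, Steinberg) The $L(\kappa)$, $\kappa\in X_r$, form a complete and irredundant list of simple
$U_r$-modules. For $\kappa\in X_r$ and dominant $\kappa'$ we have
$L(\kappa+p^r\kappa')\cong L(\kappa)\otimes L(\kappa')^{[r]}$.
\item $H^i(G,\Bbbk)=0$ for all $i>0$.
\end{enumerate}

The algebra $\Dist(T_r)$ consists of all $\Bbbk$-valued functions on $X/p^rX$. Hence $U^0:=\Dist(T)$ is the
algebra of locally constant functions on $\widehat{X}:=X\otimes\mathbb{Z}_p$, and its characters are the points of
$\widehat{X}$. Each $\lambda\in\widehat{X}$ has a unique expansion $\lambda=\sum_{i\geq 0}p^i\lambda_i$ with
{\em digits} $\lambda_i\in X_1$. We set
\begin{displaymath}
\lambda_{[r,s)}:=\sum_{r\leq i<s}p^{i-r}\lambda_i,\qquad
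\lambda_{<s}:=\lambda_{[0,s)},\qquad \lambda_{\geq r}:=\lambda_{[r,\infty)}.
\end{displaymath}

\subsection{Infinite tensor products of matrix algebras}\label{s2.2}

Let $\lambda\in\widehat{X}$. Using (J3), we identify $L(\lambda_{<r})$ with
$\bigotimes_{i<r}L(\lambda_i)^{[i]}$. The algebras $A_{\lambda,r}:=\End_{\Bbbk}L(\lambda_{<r})$ form a chain under
the maps $x\mapsto x\otimes 1$, with union
\begin{displaymath}
A_{\lambda}:=\bigotimes_{i\geq 0}\End_{\Bbbk}L(\lambda_i).
\end{displaymath}
The action maps $U_r\to A_{\lambda,r}$ are surjective by (J3). They are compatible, since $U_r$ acts trivially on
$L(\lambda_r)^{[r]}$. So we get a surjection $\pi_{\lambda}:U\to A_{\lambda}$. We say that a $U$-module has
{\em type} $\lambda$ if the action factors through $\pi_{\lambda}$. Equivalently, for every $r$ its restriction to
$U_r$ is a direct sum of copies of $L(\lambda_{<r})$.

The next lemma is proved by the usual Clifford theory argument, compare \cite{CPS} and, in the quantum case,
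\cite{CK,Pe}.

\begin{lemma}\label{lemtype}
Every simple $U$-module has type $\lambda$ for exactly one $\lambda\in\widehat{X}$.
\end{lemma}

\begin{proof}
Let $M$ be simple. As $\dim U_r<\infty$, it contains a simple $U_r$-module $L=L(\kappa_r)$, where $\kappa_r\in X_r$.
The space $\Hom_{U_r}(L,M)$ consists of the $U_r$-invariants of the $U$-module $\Hom_{\Bbbk}(L,M)$, so it is a
$U$-submodule by (J2). The evaluation $\Hom_{U_r}(L,M)\otimes L\to M$ is a nonzero $U$-homomorphism and hence is
onto. Thus $M$ is a sum of copies of $L$ over $U_r$. This determines $\kappa_r$, and (J3) gives
$\kappa_{r+1}\equiv\kappa_r$ modulo $p^rX$. Take $\lambda=\lim\kappa_r$.
\end{proof}

\subsection{The diagonal subalgebra}\label{s2.3}

For each $\kappa\in X_1$ fix a basis $\mathtt{B}(\kappa)$ of $L(\kappa)$ consisting of weight vectors. Let
$D_{\lambda}\subset A_{\lambda}$ be the tensor product of the corresponding algebras of diagonal matrices. This is
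the algebra of locally constant functions on the compact space
\begin{displaymath}
\mathtt{B}_{\lambda}:=\prod_{i\geq 0}\mathtt{B}(\lambda_i).
\end{displaymath}
Its characters are the evaluations at the points $\mathbf{b}=(b_0,b_1,\dots)\in\mathtt{B}_{\lambda}$, and we denote
their kernels by $\mathfrak{m}_{\mathbf{b}}$. Since $D_{\lambda}$ is spanned by commuting idempotents, it acts
diagonalizably on every finite dimensional module. Put $\wt(\mathbf{b}):=\sum_i p^i\wt(b_i)\in\widehat{X}$.
Looking at the action of $\Dist(T_r)$ on $L(\lambda_{<r})$, we see that
\begin{equation}\label{eqwt}
\pi_{\lambda}(f)=f\circ\wt\in D_{\lambda}\quad\text{ for all }f\in U^0.
\end{equation}

\section{Weight modules}\label{s3}

\subsection{Weight $U$-modules}\label{s3.1}

For a $U$-module $M$ and $\mu\in\widehat{X}$ set
\begin{displaymath}
M_{\mu}:=\{v\in M: f\cdot v=f(\mu)v\text{ for all }f\in U^0\}.
\end{displaymath}
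We call $M$ a {\em weight module} if $M=\bigoplus_{\mu}M_{\mu}$, and refer to $\dim M_{\mu}$ as the
{\em multiplicity} of $\mu$. The class of weight modules is closed under subquotients and tensor products.
A module $M$ belongs to it if and only if $M^{[r]}$ does, and $(M^{[r]})_{p^r\mu}=M_{\mu}$. If $M$ has type
$\lambda$, then \eqref{eqwt} shows that each $M_{\mu}$ is stable under $D_{\lambda}$.

\subsection{Realization via infinite Steinberg products}\label{s3.2}

For $\mathbf{b},\mathbf{d}\in\mathtt{B}_{\lambda}$ write $\mathbf{d}\sim\mathbf{b}$ if $d_i=b_i$ for almost all $i$.
Let $S(\mathbf{b})$ be the vector space with basis $\{\mathbf{d}:\mathbf{d}\sim\mathbf{b}\}$. We view $\mathbf{d}$
as the infinite monomial $d_0\otimes d_1\otimes\cdots$ and let $A_{\lambda,r}$ act on the first $r$ factors. This
makes $S(\mathbf{b})$ a $U$-module of type $\lambda$. Put $\mathbf{b}_{\geq r}:=(b_r,b_{r+1},\dots)$. Comparing the
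actions of $U_s$ for $s\geq r$, we get
\begin{equation}\label{eqst}
S(\mathbf{b})\cong L(\lambda_{<r})\otimes S(\mathbf{b}_{\geq r})^{[r]}.
\end{equation}
These modules are the counterparts of the projective weight modules in \cite{FGM}.

\begin{proposition}\label{propS}
Let $\mathbf{b}\in\mathtt{B}_{\lambda}$ and $\mathbf{b}'\in\mathtt{B}_{\lambda'}$.
\begin{enumerate}[$($a$)$]
\item\label{propS.1} $S(\mathbf{b})\cong A_{\lambda}/A_{\lambda}\mathfrak{m}_{\mathbf{b}}$. Thus, for any $M$ of type
$\lambda$,
\begin{displaymath}
\Hom_U(S(\mathbf{b}),M)\cong\{v\in M:\mathfrak{m}_{\mathbf{b}}v=0\}.
\end{displaymath}
\item\label{propS.2} $S(\mathbf{b})$ is a simple weight module, in which $\mathbf{d}$ has weight $\wt(\mathbf{d})$.
\item\label{propS.3} The space $\Hom_U(S(\mathbf{b}'),S(\mathbf{b}))$ is one-dimensional if $\lambda=\lambda'$ and
$\mathbf{b}\sim\mathbf{b}'$, and is zero otherwise.
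\end{enumerate}
\end{proposition}

\begin{proof}
The module $S(\mathbf{b})$ is the increasing union of the simple $U_r$-modules
$L(\lambda_{<r})\otimes\mathbf{b}_{\geq r}$, so it is simple. Together with \eqref{eqwt} this gives claim
\eqref{propS.2}. The annihilator of $\mathbf{b}$ in $A_{\lambda,r}$ is $A_{\lambda,r}(1-\varepsilon)$, where
$\varepsilon$ is the diagonal matrix unit attached to $b_0\otimes\dots\otimes b_{r-1}$. As
$1-\varepsilon\in\mathfrak{m}_{\mathbf{b}}$ and $\mathfrak{m}_{\mathbf{b}}$ kills $\mathbf{b}$, we get claim
\eqref{propS.1}. Finally, the basis vectors of $S(\mathbf{b})$ are eigenvectors of $D_{\lambda}$ with pairwise
different characters. So claim \eqref{propS.3} is a consequence of \eqref{propS.1} and Lemma~\ref{lemtype}.
\end{proof}

Define a finite alphabet by
\begin{displaymath}
\mathtt{A}:=\{(\kappa,\nu)\in X_1\times X:\dim L(\kappa)_{\nu}=1\}.
\end{displaymath}
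A {\em word} is an infinite sequence $\mathbf{a}=(a_0,a_1,\dots)$ of letters $a_i=(\lambda_i,\nu_i)\in\mathtt{A}$.
Its {\em type} is $\lambda=\sum_ip^i\lambda_i$. There is a unique $\mathbf{b}\in\mathtt{B}_{\lambda}$ with
$\wt(b_i)=\nu_i$ for all $i$, and we write $S(\mathbf{a}):=S(\mathbf{b})$ and $\wt(\mathbf{a}):=\wt(\mathbf{b})$.

\begin{proposition}\label{propone}
Let $M$ be a simple $U$-module such that $0<\dim M_{\mu}<\infty$ for some $\mu\in\widehat{X}$. Then
$M\cong S(\mathbf{a})$ for some word $\mathbf{a}$.
\end{proposition}

\begin{proof}
Let $\lambda$ be the type of $M$. The finite dimensional $D_{\lambda}$-module $M_{\mu}$ contains a nonzero vector
killed by some $\mathfrak{m}_{\mathbf{b}}$, and $\wt(\mathbf{b})=\mu$ by \eqref{eqwt}. Proposition~\ref{propS} yields
$M\cong S(\mathbf{b})$. Whenever $\wt(b_i)$ has multiplicity at least two in $L(\lambda_i)$, we can change the
$i$-th entry of $\mathbf{b}$ alone and obtain another basis vector of weight $\mu$. Hence this happens for only
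finitely many $i$. Replacing these $b_i$ by highest weight vectors does not change $S(\mathbf{b})$ and produces a word.
\end{proof}

\subsection{The quiver of carries}\label{s3.3}

Let $\widetilde{\Gamma}$ be the following quiver with vertex set $Q$ and with arrows labelled by letters. For
$a=(\kappa,\nu)\in\mathtt{A}$, the arrows $c\to c'$ with label $a$ are indexed by the elements of
$\mathtt{B}(\kappa)$ of weight
\begin{displaymath}
\nu+c-pc'.
\end{displaymath}
Only finitely many arrows start at any given vertex, and the vertex $0$ has exactly one loop with each label. Let
$\Gamma$ be the full subquiver on the finite set
\begin{displaymath}
K:=\{c\in Q:\|c\|\leq 2\|\rho\|\},
\end{displaymath}
which does not depend on $p$. An arrow from a nonzero vertex to $0$ is called a {\em return}.

A word $\mathbf{a}$ is {\em admissible} if for every $r\geq 0$ there are only finitely many $s\geq r$ with the following
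property: $\Gamma$ contains a path which has consecutive labels $a_r,a_{r+1},\dots,a_s$ and ends with a return.
It suffices to check this for large $r$. In particular, admissibility is not affected by changing or deleting
finitely many letters.

\begin{proposition}\label{propchar}
Let $\mathbf{a}$ be a word.
\begin{enumerate}[$($a$)$]
\item\label{propchar.1} All weights of $S(\mathbf{a})$ lie in $\wt(\mathbf{a})+Q$. For $\gamma\in Q$, the
multiplicity of $\wt(\mathbf{a})+\gamma$ is the number of infinite paths in $\widetilde{\Gamma}$ which start at
$\gamma$, have labels $a_0,a_1,\dots$ and eventually stay at $0$.
\item\label{propchar.2} All these multiplicities are finite if and only if $\mathbf{a}$ is admissible.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathbf{d}$ be a basis vector of $S(\mathbf{a})$. The differences $\delta_i:=\wt(d_i)-\nu_i$ lie in $Q$ and
almost all of them vanish. Put $c_i:=\sum_{j\geq i}p^{j-i}\delta_j$. Then $c_i-pc_{i+1}=\delta_i$, so $d_i$ indexes
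an arrow $c_i\to c_{i+1}$ with label $a_i$. Moreover, $c_0=\wt(\mathbf{d})-\wt(\mathbf{a})$ and $c_i=0$ for large $i$.
Conversely, since $0$ has only one loop with label $a_i$, the indices of the arrows of a path as in
\eqref{propchar.1} form a basis vector of $S(\mathbf{a})$. The two constructions are mutually inverse, which proves
claim \eqref{propchar.1}.

Apart from the constant path at $0$, such a path is determined by its part up to the last return. Any finite path
from $\gamma$ with labels $a_0,\dots,a_s$ which ends with a return arises in this way. So $\wt(\mathbf{a})+\gamma$
has infinite multiplicity if and only if finite paths of this kind exist for infinitely many $s$.

By \eqref{eqnorm}, every arrow $c\to c'$ satisfies $p\|c'\|\leq\|c\|+2(p-1)\|\rho\|$, that is,
\begin{displaymath}
\|c'\|-2\|\rho\|\leq p^{-1}\big(\|c\|-2\|\rho\|\big).
\end{displaymath}
As $Q$ is discrete, for each $\gamma$ there is $r$ such that all paths from $\gamma$ stay in $K$ after $r$ steps.
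Hence admissibility implies that all multiplicities are finite. Suppose now that admissibility fails at $r$. Since
$K$ is finite, infinitely many of the offending paths start at the same vertex $c$. We can precede each of them by
the path $p^rc\to p^{r-1}c\to\dots\to c$ with labels $a_0,\dots,a_{r-1}$. Therefore $\wt(\mathbf{a})+p^rc$ has
infinite multiplicity.
\end{proof}

\subsection{Simple weight modules}\label{s3.4}

Call two words {\em equivalent} if they have the same type and differ in only finitely many letters.
Propositions~\ref{propS}, \ref{propone} and \ref{propchar} together give our first main result.

\begin{theorem}[Classification of simple weight $U$-modules]\label{thmA}
The simple weight $U$-modules with finite dimensional weight spaces are, up to isomorphism, exactly the modules
$S(\mathbf{a})$ with $\mathbf{a}$ admissible. Two of them are isomorphic if and only if their words are equivalent.
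Their characters are given by Proposition~\ref{propchar}\eqref{propchar.1}.
\end{theorem}

If $\nu_i=\lambda_i$ for all $i$, then $S(\mathbf{a})$ is the simple module with highest weight $\lambda$. Its weight
spaces are finite dimensional by the PBW theorem, so this word is always admissible.

\begin{remark}
Admissibility depends only on the sets of weights of the $L(\lambda_i)$, and not on their multiplicities. For $p>3$
and $\kappa\in X_1$, Premet's theorem \cite{Pr} says that the weights of $L(\kappa)$ are all points of $\kappa+Q$
in the convex hull of $W\kappa$. So for $p>3$ modular characters enter the parametrization only through the list
$\mathtt{A}$. Example~\ref{excusp} shows that every letter of this list is needed.
\end{remark}

\begin{example}\label{exmixed}
Let $G=\mathrm{SL}_3$ and $p>2$, and represent weights by integer triples. Take $\kappa=(p,2,0)\in X_1$. Every weight
of $L(\kappa)$ is given by a triple with entries in $[0,p]$ and sum $p+2$. The weight $\nu=(p,1,1)$ has multiplicity
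one, as $2\neq0$ in $\Bbbk$, and so does its conjugate $\nu'=(1,p,1)$. Let $\mathbf{a}=(a,a',a,a',\dots)$, where
$a=(\kappa,\nu)$ and $a'=(\kappa,\nu')$. Neither $\nu$ nor $\nu'$ is congruent modulo $pQ$ to another weight of
$L(\kappa)$. So no arrow labelled $a$ or $a'$ leads from $0$ to a different vertex, and $\wt(\mathbf{a})$ has
multiplicity one. On the other hand, put $c=(0,1,-1)$ and $c'=(1,0,-1)$. The extremal weights $(0,2,p)$, $(2,0,p)$
and $(p,2,0)$ give arrows
\begin{displaymath}
c\xrightarrow{\;a\;}c',\qquad c'\xrightarrow{\;a'\;}c,\qquad c\xrightarrow{\;a\;}0.
\end{displaymath}
Hence $\wt(\mathbf{a})+c$ has infinite multiplicity in the simple module $S(\mathbf{a})$.
\end{example}

\begin{remark}
No essentially new simple weight modules arise for an arbitrary connected linear algebraic group $H$. If $N$ is its
unipotent radical, then the $N_r$-invariants of a simple $\Dist(H)$-module form a nonzero submodule, so we may assume
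that $H$ is reductive. Let $G$ be the simply connected cover of $[H,H]$. Then $\Dist(H)$ is generated by the image of
$U$ and the hyperalgebra of a maximal torus. The weights of a simple weight $\Dist(H)$-module differ by elements of
$Q$, so they remain distinct over $U$. Hence the module remains simple over $U$ and has the same weight spaces.
\end{remark}

\subsection{Cuspidal modules}\label{s3.5}

Let $N$ be the unipotent radical of a parabolic subgroup containing $T$. A vector of a $U$-module is
{\em $N$-invariant} if it is killed by $e_{\alpha}^{(m)}$ for all roots $\alpha$ of $N$ and all $m>0$. We call a simple
weight module {\em cuspidal} if it has no nonzero $N$-invariant vector for any such $N\neq 1$. In other words, it is not
a quotient of a module obtained by proper parabolic induction.

\begin{proposition}\label{propcusp}
The module $S(\mathbf{b})$ has a nonzero $N$-invariant vector if and only if $b_i$ is $N$-invariant for almost all $i$.
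\end{proposition}

\begin{proof}
If $b_i$ is invariant for $i\geq r$, then $u\otimes\mathbf{b}_{\geq r}$ is invariant for any invariant
$u\in L(\lambda_{<r})$, and a nonzero such $u$ exists. Conversely, let $v\neq 0$ be invariant. For each large $i$ we
have $v=u\otimes\mathbf{b}_{\geq i}$ with $u\in L(\lambda_{<i})$. By \eqref{eqst}, for a root $\alpha$ of $N$ and $m>0$,
\begin{displaymath}
0=e_{\alpha}^{(p^im)}v=\sum_{j=0}^m e_{\alpha}^{(p^i(m-j))}u\otimes e_{\alpha}^{(j)}\mathbf{b}_{\geq i}.
\end{displaymath}
The second factors have different weights, so the term with $j=m$ vanishes. Thus $\mathbf{b}_{\geq i}$ is invariant
for all large $i$. As $\mathbf{b}_{\geq i}=b_i\otimes\mathbf{b}_{\geq i+1}$, the same holds for $b_i$.
\end{proof}

\begin{example}\label{excusp}
Let $G$ be arbitrary and let $o=(0,0)\in\mathtt{A}$. Every arrow labelled $o$ has the form $pc\to c$, so it is not a
return. Choose $l\geq 1$ with $K\cap p^lQ=\{0\}$. Then a path in $\Gamma$ labelled by $l$ copies of $o$ stays at $0$,
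and cannot be followed immediately by a return. Consequently, any word becomes admissible after inserting $l$ copies
of $o$ between every two consecutive letters. Apply this to a word in which each $(\rho,w\rho)$, $w\in W$, occurs
infinitely often. No root subgroup fixes all extremal vectors of $L(\rho)$. By Proposition~\ref{propcusp} we obtain a
cuspidal module with finite dimensional weight spaces.
\end{example}

\subsection{Bounded modules}\label{s3.6}

For a weight module $M$ let $d(M)$ be the supremum of its multiplicities, and call $M$ {\em bounded} if
$d(M)<\infty$. We say that $\lambda\in\widehat{X}$ is {\em thin} if there is $r$ such that
$d(L(\lambda_{[r,s)}))=1$ for all $s>r$. In the next statement the weight spaces are not assumed to be finite
dimensional.

\begin{proposition}\label{propbdd}
A simple weight module of type $\lambda$ is bounded if and only if $\lambda$ is thin. For thin $\lambda$, the simple
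weight modules of type $\lambda$ are exactly the $S(\mathbf{b})$, $\mathbf{b}\in\mathtt{B}_{\lambda}$.
\end{proposition}

\begin{proof}
Put $d_{\lambda}:=\sup_s d(L(\lambda_{<s}))$. The character of $L(\lambda_{<s})\otimes\mathbf{b}_{\geq s}$ is a shift
of that of $L(\lambda_{<s})$, so $d(S(\mathbf{b}))=d_{\lambda}$ for all $\mathbf{b}\in\mathtt{B}_{\lambda}$. The
inequalities
\begin{displaymath}
d(V)\,d(V')\leq d(V\otimes V')\leq\dim(V)\,d(V')
\end{displaymath}
and (J3) show that $d_{\lambda}<\infty$ if and only if $\lambda$ is thin. By Proposition~\ref{propone}, a bounded simple
module therefore has thin type.

Now let $\lambda$ be thin and let $M$ be a simple weight module of type $\lambda$, with $M_{\mu}\neq 0$. Consider the
diagonal matrix unit in $A_{\lambda,s}$ attached to a basis vector of $L(\lambda_{<s})$ of weight $\nu$. By
\eqref{eqwt}, it kills $M_{\mu}$ unless $\nu\in\mu+p^s\widehat{X}$. By \eqref{eqnorm}, two such weights $\nu$ differ by
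$p^sx$, where $x\in X$ and $\|x\|\leq 2\|\rho\|$. So their number is bounded independently of $s$, and each has
multiplicity at most $d_{\lambda}$. It follows that the image of $D_{\lambda}$ in $\End_{\Bbbk}M_{\mu}$ is finite
dimensional. Hence $D_{\lambda}$ has an eigenvector in $M_{\mu}$, and $M\cong S(\mathbf{b})$ for some $\mathbf{b}$ by
Proposition~\ref{propS}.
\end{proof}

Suppose that, for almost all $i$, we have $d(L(\lambda_i))=1$ and the weights of $L(\lambda_i)$ are pairwise
incongruent modulo $pQ$. Then $\lambda$ is thin, because in a relation $\sum_ip^i\delta_i=0$ with $\delta_i\in Q$ the
first nonzero $\delta_i$ lies in $pQ$. For $\mathrm{SL}_2$ this applies to every $\lambda$, so in that case the
$S(\mathbf{b})$ exhaust all simple weight modules.

\begin{corollary}\label{corlist}
Assume that the root system is irreducible and $p>3$. A simple weight module of type $\lambda$ is bounded if and only
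if almost all digits of $\lambda$ are zero or appear in the following table (Bourbaki numbering, $0\leq m<p$):
\begin{displaymath}
\begin{array}{l|l}
A_n&\omega_j,\quad m\omega_1,\quad m\omega_n,\quad m\omega_j+(p-1-m)\omega_{j+1}\\
B_n,\ n\geq 3&\omega_1,\quad \omega_n\\
C_n,\ n\geq 2&\omega_1,\quad \omega_{n-1}+\frac{p-3}{2}\omega_n,\quad \frac{p-1}{2}\omega_n,\quad
\omega_n\ (\text{if }n\leq 3)\\
D_n,\ n\geq 4&\omega_1,\quad \omega_{n-1},\quad \omega_n\\
E_6&\omega_1,\quad \omega_6\\
E_7&\omega_7\\
G_2&\omega_1
\end{array}
\end{displaymath}
In particular, infinite dimensional simple bounded modules exist in all types except $F_4$ and $E_8$.
\end{corollary}

\begin{proof}
By results of Seitz \cite{Se} and of Zalesskii and Suprunenko \cite{ZS}, a nonzero $\kappa\in X_1$ satisfies
$d(L(\kappa))=1$ if and only if it appears in the table. So the condition is necessary. In the classical types, two
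weights of such an $L(\kappa)$ differ by less than $p$ in each standard coordinate. In the exceptional types, no weight
is longer than a shortest nonzero element of $Q$. In both cases the weights are pairwise incongruent modulo $pQ$, and
the observation above gives sufficiency.
\end{proof}

\section{The category $\mathfrak{F}$}\label{s4}

In this section we assume that $p>2$ or that the root system has no component of type $C_n$, $n\geq 1$. Under this
assumption Andersen \cite{An1} proved that
\begin{equation}\label{eqself}
\Ext^1_{G_r}(L(\kappa),L(\kappa))=0\quad\text{ for all $r$ and all $\kappa\in X_r$},
\end{equation}
see also \cite[II.12.9]{Ja}. Let $\mathfrak{F}$ be the category of weight $U$-modules of finite length with finite
dimensional weight spaces. It is closed under subquotients and finite direct sums, so $\Ext^1_{\mathfrak{F}}$ is a
subspace of $\Ext^1_U$.

\subsection{Direct limits of categories of $G$-modules}\label{s4.1}

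Let $\mathfrak{C}_r$ be the category of finite dimensional $G$-modules all of whose composition factors have highest
weight in $X_r$. For $\lambda\in\widehat{X}$ let $\mathfrak{C}(\lambda)$ be the direct limit of the $\mathfrak{C}_r$
along the functors
\begin{displaymath}
\mathfrak{C}_r\to\mathfrak{C}_{r+1},\qquad V\mapsto V\otimes L(\lambda_r)^{[r]}.
\end{displaymath}

Two words have the same {\em tail} if they differ in only finitely many letters (their types may be different). For an
admissible word $\mathbf{a}$ of type $\lambda$, let $\mathfrak{F}_{\mathbf{a}}\subset\mathfrak{F}$ be the full
subcategory of modules whose composition factors are given by words with the same tail as $\mathbf{a}$. By
\eqref{eqst}, we have compatible exact functors
\begin{displaymath}
\Phi_r^{\mathbf{a}}:\mathfrak{C}_r\to\mathfrak{F}_{\mathbf{a}},\qquad V\mapsto V\otimes S(\mathbf{a}_{\geq r})^{[r]},
\end{displaymath}
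and hence a functor $\Phi^{\mathbf{a}}:\mathfrak{C}(\lambda)\to\mathfrak{F}_{\mathbf{a}}$. Every simple object of
$\mathfrak{F}_{\mathbf{a}}$ lies in its essential image.

The weight estimate in the next lemma is of a kind familiar from generic cohomology, compare \cite{PSS}.

\begin{lemma}\label{lemtriv}
\begin{enumerate}[$($a$)$]
\item\label{lemtriv.1} For $V,V'\in\mathfrak{C}_r$ the $G$-module $\Hom_{G_r}(V,V')$ is trivial.
\item\label{lemtriv.2} Let $E$ be a finite dimensional $G$-module. If $t$ is large enough, then the $G$-module
$\Hom_{G_t}(L,E\otimes L')$ is trivial for all simple $L,L'\in\mathfrak{C}_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $G$ is generated by root subgroups, a $G$-module with no nonzero weights is trivial. Claim \eqref{lemtriv.1} holds
for simple $V$ and $V'$ by (J3), and hence in general by left exactness.

For a nonzero finite dimensional $G$-module $V$, let $h(V)$ be the largest value of the sum of the positive coroots on
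a weight of $V$. The function $h$ is additive on tensor products, and $h(V^*)=h(V)$. Suppose that
\begin{displaymath}
H:=\Hom_{G_t}(L,E\otimes L')\cong\Hom_{G_t}(L'^*,E\otimes L^*)
\end{displaymath}
is nonzero. Since $L$ and $L'^*$ are simple over $G_t$, evaluation gives embeddings of $G$-modules
$H\otimes L\hookrightarrow E\otimes L'$ and $H\otimes L'^*\hookrightarrow E\otimes L^*$. Therefore
\begin{displaymath}
h(H)+h(L)\leq h(E)+h(L'),\qquad h(H)+h(L')\leq h(E)+h(L),
\end{displaymath}
and so $h(H)\leq h(E)$. All weights of $H$ lie in $p^tX$. If one of them is nonzero, then its dominant conjugate shows
that $h(H)\geq p^t$. Thus claim \eqref{lemtriv.2} holds as soon as $p^t>h(E)$.
\end{proof}

\subsection{Extensions}\label{s4.2}

\begin{lemma}\label{lemsplit}
Let $0\to M'\to M\to S(\mathbf{b})\to 0$ be an exact sequence in $\mathfrak{F}$. If $M'$ and $S(\mathbf{b})$ have the
same type $\lambda$, then it splits.
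\end{lemma}

\begin{proof}
By \eqref{eqself} the sequence splits over each $U_r$, so $M$ has type $\lambda$ as well. The algebra $D_{\lambda}$ acts
diagonalizably on the finite dimensional space $M_{\wt(\mathbf{b})}$. Hence $\mathbf{b}$ has a preimage in $M$ which is
killed by $\mathfrak{m}_{\mathbf{b}}$, and Proposition~\ref{propS}\eqref{propS.1} provides a section.
\end{proof}

Let $\mathbf{a}$ and $\mathbf{a}'$ be admissible words of types $\lambda$ and $\lambda'$, and let
$V,V'\in\mathfrak{C}_r$ be nonzero. For $s\geq r$ put
\begin{displaymath}
V_s:=V\otimes L(\lambda_{[r,s)})^{[r]},\qquad S_s:=S(\mathbf{a}_{\geq s}),\qquad M:=V_s\otimes S_s^{[s]}.
\end{displaymath}
The module $M=\Phi^{\mathbf{a}}_rV$ does not depend on $s$. Define $V'_s$, $S'_s$ and $M'$ in the same way from $V'$
and $\mathbf{a}'$.

\begin{proposition}\label{propext}
\begin{enumerate}[$($a$)$]
\item\label{propext.1} The functors $\Phi^{\mathbf{a}}_r$ are fully faithful.
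\item\label{propext.2} If $\mathbf{a}$ and $\mathbf{a}'$ have different tails, then $\Ext^1_{\mathfrak{F}}(M,M')=0$.
\item\label{propext.3} If $\mathbf{a}=\mathbf{a}'$ and $s$ is large enough, then $\Phi^{\mathbf{a}}_s$ induces an
isomorphism $\Ext^1_G(V_s,V'_s)\cong\Ext^1_{\mathfrak{F}}(M,M')$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the finite dimensional $G$-modules $H^i_s:=\Ext^i_{G_s}(V_s,V'_s)$. The algebra $U_s$ is finite dimensional
and acts trivially on $S_s^{[s]}$ and on $(S'_s)^{[s]}$. So there is an isomorphism of $U$-modules
\begin{equation}\label{eqkun}
\Ext^i_{U_s}(M,M')\cong H^i_s\otimes\Hom_{\Bbbk}(S_s,S'_s)^{[s]}.
\end{equation}
By Lemma~\ref{lemtriv}\eqref{lemtriv.1}, the module $H^0_s$ is trivial and equals $\Hom_G(V_s,V'_s)$. Taking
$U$-invariants in \eqref{eqkun} for $i=0$, we get
\begin{displaymath}
\Hom_U(M,M')\cong\Hom_G(V_s,V'_s)\otimes\Hom_U(S_s,S'_s).
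\end{displaymath}
Since $\End_U(S_s)=\Bbbk$, this proves claim \eqref{propext.1}.

If $\lambda_j\neq\lambda'_j$ for some $j\geq r$, then for $s>j$ the $G_s$-modules $V_s$ and $V'_s$ have no common
composition factor, by (J3). After increasing $r$ we may therefore assume that
\begin{equation}\label{eqalt}
\text{either }\lambda_{\geq r}=\lambda'_{\geq r},\quad\text{ or }H^0_s=0\text{ for all }s\geq r.
\end{equation}

We first show that $H^1_s$ is trivial for large $s$. Put $t=s-r$, $L=L(\lambda_{[r,s)})$ and
$L'=L(\lambda'_{[r,s)})$, and write $H^1_r=E^{[r]}$. The inflation-restriction sequence for $G_r\subset G_s$ is the
exact sequence of $G$-modules
\begin{displaymath}
0\to H^0_r\otimes\Ext^1_{G_t}(L,L')^{[r]}\to H^1_s\to\Hom_{G_t}(L,E\otimes L')^{[r]}.
\end{displaymath}
Its first term vanishes by \eqref{eqalt} and \eqref{eqself}. Its last term is trivial for large $t$ by
Lemma~\ref{lemtriv}\eqref{lemtriv.2}, as required. Fix such an $s$. We have $G/G_s\cong G$, so (J4) gives
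$H^i(G/G_s,H^0_s)=0$ for $i=1,2$. The five term exact sequence for $G_s\subset G$ now shows that restriction is a
bijection
\begin{equation}\label{eqres}
\Ext^1_G(V_s,V'_s)\overset{\sim}{\longrightarrow}H^1_s.
\end{equation}

The restriction to $U_s$ of a class in $\Ext^1_U(M,M')$ is $U$-invariant. As $H^1_s$ is trivial, \eqref{eqkun} turns
restriction into a linear map
\begin{displaymath}
\mathrm{res}:\Ext^1_{\mathfrak{F}}(M,M')\to H^1_s\otimes\Hom_U(S_s,S'_s).
\end{displaymath}
We claim that it is injective. Let $0\to M'\to Y\to M\to 0$ be an exact sequence in $\mathfrak{F}$ which splits over
$U_s$. Applying $\Hom_{U_s}(V_s,{}_-)$, we get an exact sequence of $U$-modules
\begin{displaymath}
0\to H^0_s\otimes (S'_s)^{[s]}\to\Hom_{U_s}(V_s,Y)\to\End_G(V_s)\otimes S_s^{[s]}\to 0.
\end{displaymath}
The middle term is trivial over $U_s$. Being contained in $V_s^*\otimes Y$, it is a weight module with finite
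dimensional weight spaces. Hence the preimage of $\mathrm{id}\otimes S_s^{[s]}$ has the form $Z^{[s]}$, where
$Z\in\mathfrak{F}$ is an extension of $S_s$ by $\dim H^0_s$ copies of $S'_s$. By \eqref{eqalt} and
Lemma~\ref{lemsplit}, this extension splits. A splitting gives a $U$-homomorphism
$S_s^{[s]}\to\Hom_{\Bbbk}(V_s,Y)$, and the adjoint map $V_s\otimes S_s^{[s]}\to Y$ is a section of $Y\to M$. This
proves injectivity.

If the tails are different, then $\Hom_U(S_s,S'_s)=0$, which gives claim \eqref{propext.2}. If
$\mathbf{a}=\mathbf{a}'$, then $\mathrm{res}\circ\Phi^{\mathbf{a}}_s$ is the bijection \eqref{eqres}. Since
$\mathrm{res}$ is injective, we obtain claim \eqref{propext.3}.
\end{proof}

\subsection{Description of $\mathfrak{F}$}\label{s4.3}

\begin{theorem}\label{thmB}
We have $\mathfrak{F}=\bigoplus_{\mathbf{a}}\mathfrak{F}_{\mathbf{a}}$, where $\mathbf{a}$ runs through admissible
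words, one for each tail. If $\mathbf{a}$ has type $\lambda$, then
$\Phi^{\mathbf{a}}:\mathfrak{C}(\lambda)\to\mathfrak{F}_{\mathbf{a}}$ is an equivalence.
\end{theorem}

\begin{proof}
By Proposition~\ref{propext}\eqref{propext.2}, simple objects with different tails have no extensions in
$\mathfrak{F}$. As all objects have finite length, this gives the decomposition. The functor $\Phi^{\mathbf{a}}$ is
fully faithful by Proposition~\ref{propext}\eqref{propext.1}. Its essential image contains all simple objects of
$\mathfrak{F}_{\mathbf{a}}$, and it is closed under extensions in $\mathfrak{F}$ by
Proposition~\ref{propext}\eqref{propext.3}. Induction on the length completes the proof.
\end{proof}

\begin{corollary}
\begin{enumerate}[$($a$)$]
\item The indecomposable objects of $\mathfrak{F}$ are exactly the modules $V\otimes S(\mathbf{a})^{[r]}$, where
$r\geq 0$, $V\in\mathfrak{C}_r$ is indecomposable and $\mathbf{a}$ is admissible.
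\item Up to equivalence, $\mathfrak{F}_{\mathbf{a}}$ depends only on the type of $\mathbf{a}$. In particular, every
summand $\mathfrak{F}_{\mathbf{a}}$ is equivalent to one whose simple objects are highest weight modules.
\end{enumerate}
\end{corollary}

\begin{remark}
Finite length is essential for the decomposition. The Verma module for $\mathrm{SL}_2$ with highest weight $0$ is
indecomposable. It has simple subquotients with highest weights $0$ and $-2$, whose digits are eventually $0$ and
$p-1$, respectively.
\end{remark}

\end{document}
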